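\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{follow}{Corollary}[section]
\newtheorem{pr}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\re}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large \bf A Short Proof of the Threshold Estimates for the
Spectral Shift Function on a Magnetic Strip}

\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H_0$ be the Dirichlet Schr\"odinger operator with constant
magnetic field on a strip, and let $V$ be a short-range electric
potential. Briet, Raikov and Soccorsi showed that, near each
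threshold, the spectral shift function (SSF) of the pair
$(H_0+V,H_0)$ lies between the SSFs of two effective 1D Hamiltonians,
up to a remainder. We give a short proof of their theorem. By the
residue theorem, the kernel of the resolvent of $H_0$ differs from a
1D Green function by a uniformly bounded term, and an elementary
partition of the line then adjusts the energy in this Green function.
The hypotheses are unchanged, and the remainder is slightly improved.
If the energy is left unadjusted, the remainder is bounded for every
short-range decay rate.
\end{abstract}

\section{Introduction}

This article deals with the Schr\"odinger operator $H_0$ with constant
magnetic field on a planar strip, and with its perturbation $H=H_0+V$
by a potential which decays along the strip at a rate $\alpha>1$. The
minima of the band functions of $H_0$ are thresholds of its spectrum,
and the spectral shift function (SSF) of the pair $(H,H_0)$ may blow
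up there. The main theorem of Briet, Raikov and Soccorsi
\cite[Theorem 2.2]{BRS} reduces these singularities to the low-energy
behaviour of the SSF of 1D Schr\"odinger operators. Our purpose is to
prove that theorem, in full generality, by a simpler argument. The
Mourre estimate of \cite{BRS} is a separate result and is not used or
discussed here.

The only earlier proof known to us is the one in \cite{BRS}. It starts
from the Gesztesy--Makarov--Pushnitski formula \cite{P1,GM,P2}, which
expresses the SSF through the sandwiched resolvent of $H_0$. This
resolvent is split into bands. The high bands are controlled by the
diamagnetic inequality, and the others are written as principal value
integrals, estimated in the trace norm by means of H\"older bounds.
Three successive reductions then remove the irrelevant bands, freeze
the eigenfunction, and replace the band function by a parabola
\cite[Subsections 4.4--4.7]{BRS}. Threshold singularities of the SSF
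for other magnetic operators are studied in \cite{FR,BM,MP}.

We start from the same formula, but we estimate the whole resolvent
kernel pointwise. One contour deformation shows that it is a 1D Green
function plus a bounded term, and a bounded kernel sandwiched by
$|V|^{1/2}$ is Hilbert--Schmidt. This step also yields the boundary
values of the resolvent. The Green function appears at a slightly
displaced energy, and we remove the displacement by cutting the line
into intervals. We need no principal values, H\"older bounds,
trace-norm estimates or diamagnetic inequality, and the SSFs are
compared only once.

The individual tools are known. Deforming the momentum contour is a
standard device for periodic operators and waveguides; see
\cite{G,KZ}, and \cite{BHPW,BMPP} for the continuation of the
resolvent near a band edge. Discarding finite-rank off-diagonal blocks
is the method used for Volterra operators in \cite{EEH}. Our
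Lemma~\ref{comp} is a variant of the index inequalities of
\cite[Subsection 3.2]{BPR}, and we include its proof. The effective
Hamiltonians and their factorization are those of \cite{BRS}.

Section 2 contains the notation and the statements. In Section 3 we
prove the two resolvent estimates, and in Section 4 we deduce the
results on the SSF.

\section{Main Results}

{\bf 2.1.} We first fix some notation. The classes of compact and
Hilbert--Schmidt operators are $S_\infty$ and $S_2$, and $\|\cdot\|_2$
is the norm of $S_2$. The spectral projection of $T=T^*$ for a Borel
set ${\mathcal O}$ is ${\mathbb P}_{\mathcal O}(T)$. For bounded $T$
we put $\Re T=(T+T^*)/2$ and $\Im T=(T-T^*)/2i$. We write
$\langle y\rangle=(1+y^2)^{1/2}$. If $\Im z\ge0$, then $\sqrt z$ is
the root in the closed first quadrant.

\medskip

\noindent{\bf 2.2.} In this subsection we describe the unperturbed
operator. Let $b,L>0$, $I_L=(-L,L)$ and ${\mathcal S}_L=I_L\times\re$.
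Consider
$$
H_0=-\frac{\partial^2}{\partial x^2}
+\Big(-i\frac{\partial}{\partial y}-bx\Big)^2
\ \text{ in } L^2({\mathcal S}_L),
\qquad
\hat H(k)=-\frac{d^2}{dx^2}+(bx-k)^2 \ \text{ in } L^2(I_L),
$$
both with Dirichlet conditions. The Fourier transform in $y$ turns
$H_0$ into $\int_\re^\oplus\hat H(k)\,dk$. For real $k$, let
$E_1(k)<E_2(k)<\dots$ be the eigenvalues of $\hat H(k)$, which are
simple and even in $k$. Let $\psi_j(\cdot;k)$ be real normalized
eigenfunctions and $p_j(k)$ the rank-one eigenprojections. By the
min-max principle,
\begin{equation}\label{minmax}
E_j(k)\ge(\pi j/2L)^2+(|k|-bL)_+^2 .
\end{equation}

We use two published facts about the fibres. The first is analytic
perturbation theory for a simple eigenvalue
\cite[Chapter VII, \S\S1--2]{K}. For $a\in\re$, the functions $E_j$
and $p_j$ extend holomorphically near $a$, and for $(k,z)$ near
$(a,E_j(a))$ with $z\ne E_j(k)$ we have
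\begin{equation}\label{pole}
R(k,z):=(\hat H(k)-z)^{-1}=\frac{p_j(k)}{E_j(k)-z}+R_j(k,z),
\end{equation}
where $R_j$ is holomorphic in a full neighbourhood of $(a,E_j(a))$.
The second is the theorem of Geiler and Senatorov
\cite[Theorem 2]{GS}:
\begin{equation}\label{GS}
kE_j'(k)>0\quad(k\in\re\setminus\{0\}),\qquad
\mu_j:=\tfrac12E_j''(0)>0 .
\end{equation}

The thresholds are the numbers $\cE_j:=E_j(0)$. Since $E_j$ is even,
$E_j(k)=\cE_j+f_j(\mu_jk^2)$ near $k=0$, where $f_j(s)=s+O(s^2)$ is
holomorphic and real for real $s$. We denote by $\Lambda_j$ the local
inverse of $f_j$, so that
\begin{equation}\label{Lambda}
\Lambda_j(\lambda)=\lambda+O(\lambda^2),\qquad\lambda\to0 .
\end{equation}

\medskip

\noindent{\bf 2.3.} We now state the results on the SSF. Let
$V:{\mathcal S}_L\to\re$ be measurable, with
\begin{equation}\label{decay}
|V(x,y)|\le c\langle y\rangle^{-\alpha},\qquad\alpha>1,
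\end{equation}
and put $H=H_0+V$. Let $J=1$ where $V\ge0$ and $J=-1$ where $V<0$. Fix
$q\in{\mathbb N}$. For $\varepsilon\in(-1,1)$ the effective
Hamiltonians in $L^2(\re)$ are
$$
h_{0,q}=-\mu_q\frac{d^2}{dy^2},\qquad
h_q(\varepsilon)=h_{0,q}+
\int_{I_L}\frac{|V(x,y)|}{J(x,y)-\varepsilon}\,\psi_q(x;0)^2\,dx .
$$

If ${\mathcal H}$ and ${\mathcal H}_0$ are lower-bounded self-adjoint
operators with trace-class resolvent difference, their SSF is
determined almost everywhere by the formula
$$
{\rm Tr}\,(f({\mathcal H})-f({\mathcal H}_0))
=\int_\re\xi(E;{\mathcal H},{\mathcal H}_0)f'(E)\,dE,
\qquad f\in C_0^\infty(\re),
$$
and by the condition that it vanish near $-\infty$
\cite[Chapter 8]{Y}. We use the same pointwise representatives as
\cite{BRS}; they are recalled in Subsection 4.2. Set
$$
\rho(\lambda)=1\quad(\lambda<0),\qquad
\rho(\lambda)=1+\lambda^{\alpha-3/2}\quad(\lambda>0).
$$
Below, $C$ and $\lambda_0$ denote positive constants which depend only
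on $b,L,q,\alpha,c$ and may change from one statement to the next.

\begin{theorem}\label{main}
Assume \eqref{decay}. For $0<|\lambda|<\lambda_0$ and
$\varepsilon\in(0,1)$ we have
\begin{equation}\label{est}
\xi(\lambda;h_q(-\varepsilon),h_{0,q})-\frac{C\rho(\lambda)}{\varepsilon^2}
\le\xi(\cE_q+\lambda;H,H_0)\le
\xi(\lambda;h_q(\varepsilon),h_{0,q})+\frac{C\rho(\lambda)}{\varepsilon^2}.
\end{equation}
If the two effective SSFs are evaluated at $\Lambda_q(\lambda)$
instead of $\lambda$, the same inequalities hold with $\rho(\lambda)$
replaced by $1$.
\end{theorem}

Theorem \ref{main} is proved in Subsection 4.3.

\smallskip

\noindent{\em Remark}: Theorem 2.2 of \cite{BRS} is \eqref{est} with
the remainder $O(\theta_{2\gamma}(\lambda))$, for fixed $\varepsilon$
and any $\gamma\le1$ with $0<2\gamma<\alpha-1$. Here
$\theta_\beta(\lambda)=1$ for $\lambda<0$. For $\lambda>0$ it equals
$1$, $|\ln\lambda|$ or $\lambda^{\beta-1/2}$ according as $\beta>1/2$,
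$\beta=1/2$ or $\beta<1/2$. Since $\alpha-3/2>2\gamma-1/2$, we have
$\rho=O(\theta_{2\gamma})$ in every case. Thus Theorem \ref{main}
contains that theorem, and it can be used in its place to derive the
explicit asymptotics of \cite[Corollaries 2.1, 2.2]{BRS}.

\smallskip

The proof of \cite[Corollary 2.3]{BRS} relies on intermediate
estimates which we bypass, so we recover that result separately in
Subsection 4.4.

\begin{follow}\label{bounded}
If \eqref{decay} holds with $\alpha>2$, then
$\xi(\cE_q+\lambda;H,H_0)=O(1)$ as $\lambda\to0$.
\end{follow}

\section{Resolvent Estimates}

{\bf 3.1.} In this subsection we write the sandwiched resolvents as
integral operators on $L^2({\mathcal S}_L)=L^2(\re_y;L^2(I_L))$. Let
$v(y)$ be multiplication by $|V(\cdot,y)|^{1/2}$ in $L^2(I_L)$. Given
a function $K(y,y')$ with values in $S_2(L^2(I_L))$, let $[K]$ be the
operator with kernel $v(y)K(y,y')v(y')$. A function $K(t)$ of one
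variable stands for $K(y-y')$. By \eqref{decay},
\begin{equation}\label{HS}
\|[K]\|_2^2\le c^2\iint\|K(y,y')\|_2^2\,
\langle y\rangle^{-\alpha}\langle y'\rangle^{-\alpha}\,dy\,dy'
\le C\sup\|K\|_2^2 .
\end{equation}

Wherever it exists, $R(k,z)$ is holomorphic with values in $S_2$,
because $\hat H(0)^{-1}\in S_2$ and
$R(k,z)=\hat H(0)^{-1}\big(I+(k^2-2bkx-z)\hat H(0)^{-1}\big)^{-1}$.
For $z$ in a fixed bounded set and large real $|k|$, \eqref{minmax}
gives
\begin{equation}\label{large}
\|R(k,z)\|_2^2=\sum_{j}|E_j(k)-z|^{-2}
\le C\sum_{j}(j^2+k^2)^{-2}\le C|k|^{-3}.
\end{equation}
So $R(\cdot,z)\in L^1(\re;S_2)$ for $\Im z>0$, and
$$
T(z):=|V|^{1/2}(H_0-z)^{-1}|V|^{1/2}=[K_z],\qquad
K_z(t)=\frac1{2\pi}\int_\re e^{ikt}R(k,z)\,dk .
$$

Define $\varkappa:L^2(\re)\to L^2({\mathcal S}_L)$ by
$(\varkappa u)(x,y)=|V(x,y)|^{1/2}\psi_q(x;0)u(y)$. The explicit Green
function of $h_{0,q}$ gives, with $\kappa=\sqrt{z/\mu_q}$,
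\begin{equation}\label{tau}
\tau(z):=\varkappa(h_{0,q}-z)^{-1}\varkappa^*=[g_\kappa\,p_q(0)],
\qquad g_\kappa(t):=\frac{ie^{i\kappa|t|}}{2\mu_q\kappa}.
\end{equation}
By \eqref{HS} and dominated convergence,
$\tau(\lambda):=\tau(\lambda+i0)$ exists in $S_2$ for real
$\lambda\ne0$ and is given by the same kernel. The function
$\Im g_\kappa(t)$ vanishes for $\lambda<0$ and is a multiple of
$\cos\kappa t$ for $\lambda>0$. Hence
\begin{equation}\label{ranktau}
\rank\Im\tau(\lambda)\le2 .
\end{equation}

\medskip

\noindent{\bf 3.2.} In this subsection we compare $T$ with $\tau$ by
deforming the contour in the integral for $K_z$.

\begin{pr}\label{residue}
Let $E=\cE_q+\lambda$ with $0<|\lambda|<\lambda_0$. Then
$T(E):=T(E+i0)$ exists in $S_2$, and
$$
\rank\Im T(E)\le2q,\qquad
\|T(E)-\tau(\Lambda_q(\lambda))\|_2\le C .
$$
\end{pr}

\begin{proof}
By \eqref{minmax} and \eqref{GS}, the real $k$ for which
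$\cE_q\in\sigma(\hat H(k))$ are the points $\pm a_j$, $1\le j\le q$,
where $a_1>\dots>a_q=0$ and $E_j(a_j)=\cE_q$. Centre at these points
disjoint closed discs of a common radius $r$. Take $r$ so small that
\eqref{pole} applies on each disc for $z$ near $\cE_q$, that $E_j$ is
injective on the disc about $a_j$ for $j<q$, and that $f_q$ is
injective on $\{|s|\le\mu_qr^2\}$.

Let $\Gamma_+$ (resp.\ $\Gamma_-$) be the real line with the diameters
of the discs replaced by the upper (resp.\ lower) semicircles. Then
$R(k,\cE_q)$ exists for all $k\in\Gamma_\pm$. By compactness and
\eqref{large}, if $\lambda_0$ is small, then
$\|R(k,z)\|_2\le C(1+|k|)^{-3/2}$ for $k\in\Gamma_\pm$ and
$|z-\cE_q|<\lambda_0$. Also $|e^{ikt}|\le1$ for $k\in\Gamma_\pm$ and
$\pm t>0$. Therefore
\begin{equation}\label{Q}
Q_z(t):=\frac1{2\pi}\int_{\Gamma_\pm}e^{ikt}R(k,z)\,dk\quad(\pm t>0)
\qquad\text{satisfies}\qquad\|Q_z(t)\|_2\le C,
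\end{equation}
and it is continuous in $z$ for $|z-\cE_q|<\lambda_0$.

Let $0<|z-\cE_q|<\lambda_0$ and $\Im z\ge0$, with $\lambda_0$ small.
By \eqref{pole}, the poles of $R(\cdot,z)$ in the discs are simple and
lie at $\pm k_j$, $1\le j\le q$. Here $k_j=k_j(z)$ is the inverse of
$E_j$ near $a_j$ if $j<q$, and $k_q=\sqrt{\Lambda_q(z-\cE_q)/\mu_q}$.
The residues are $\pm p_j(\pm k_j)/E_j'(k_j)$. If $\Im z>0$, then all
$\Im k_j>0$, since $E_j'(a_j)>0$ for $j<q$ and $\Lambda_q'(0)>0$. The
residue theorem in the half-discs now gives
\begin{equation}\label{res}
K_z(t)=\sum_{j=1}^q\frac{ie^{ik_j|t|}}{E_j'(k_j)}\,p_j(\pm k_j)+Q_z(t),
\qquad\pm t>0 .
\end{equation}
As $z\to E$, the right-hand side converges for each $t\ne0$ and stays
bounded uniformly in $t$. By \eqref{HS} and dominated convergence,
$T(E+i0)=[K_E]$ in $S_2$, where $K_E$ is given by \eqref{res} at
$z=E$.

The terms of \eqref{res} with $j<q$ are bounded uniformly in $t$ and
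$E$, since $E_j'(a_j)\ne0$. For the term $j=q$, Taylor's formula gives
$$
\frac{p_q(\pm k)}{E_q'(k)}=\frac{p_q(0)}{2\mu_qk}+O(1),\qquad k\to0.
$$
This holds in $S_2$ as well, because the error has rank at most two.
Together with \eqref{Q}, it shows that
$\|K_E(t)-g_{k_q}(t)p_q(0)\|_2\le C$. By \eqref{HS} and \eqref{tau},
this is the asserted norm bound.

Finally, $[K]^*=[K^\dagger]$, where $K^\dagger(t)=K(-t)^*$. We have
$R(k,E)^*=R(\bar k,E)$ and $p_j(k)^*=p_j(\bar k)$. Conjugation
exchanges $\Gamma_+$ and $\Gamma_-$, so $Q_E^\dagger=Q_E$. If
$\lambda<0$, then $k_q$ and $E_q'(k_q)$ are purely imaginary, and the
term $j=q$ is also invariant under $\dagger$. In all other cases $k_j$
is real. Hence, for both signs of $t$,
$$
K_E(t)-K_E^\dagger(t)=\sum_{j:\,k_j\in\re}\frac{i}{E_j'(k_j)}
\big(e^{ik_jt}p_j(k_j)+e^{-ik_jt}p_j(-k_j)\big).
$$
Each operator $[e^{\pm ik_jt}p_j(\pm k_j)]$ has rank at most one, so
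$\rank\Im T(E)\le2q$.
\end{proof}

\noindent{\bf 3.3.} In this subsection we pass from the energy
$\Lambda_q(\lambda)$ to $\lambda$.

\begin{pr}\label{shift}
For $0<|\lambda|<\lambda_0$ we have
$\tau(\Lambda_q(\lambda))-\tau(\lambda)=F+S$, where
$$
\rank F+\|S\|_2^2\le C\rho(\lambda).
$$
\end{pr}

\begin{proof}
The difference equals $D:=[d\,p_q(0)]$, where $d=g_{\kappa'}-g_\kappa$,
$\kappa=\sqrt{\lambda/\mu_q}$ and
$\kappa'=\sqrt{\Lambda_q(\lambda)/\mu_q}$. By \eqref{Lambda},
$|\kappa'-\kappa|\le C|\lambda|^{3/2}$. For $k$ on the segment from
$\kappa$ to $\kappa'$,
$$
|\partial_kg_k(t)|\le C|\lambda|^{-1}(1+|kt|)\,e^{-|t|\Im k}.
$$
If $\lambda<0$, then $\Im k=|k|$, so $|d|\le C|\lambda|^{1/2}$. By
\eqref{HS} we may take $F=0$.

If $\lambda>0$, the derivative bound and \eqref{tau} give,
respectively,
\begin{equation}\label{d}
|d(t)|\le C(1+\lambda|t|),\qquad |d(t)|\le C\lambda^{-1/2}.
\end{equation}
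Put $\Delta_1=[-1/\lambda,1/\lambda]$. The integral of
$\langle y\rangle^{-\alpha}$ over $\re\setminus\Delta_1$ is at most
$C\lambda^{\alpha-1}$. So we can cut $\re\setminus\Delta_1$ into
intervals $\Delta_2,\dots,\Delta_N$, two of them unbounded, with
$$
\int_{\Delta_m}\langle y\rangle^{-\alpha}dy\le\lambda^{1/2}
\quad(m\ge2),\qquad N\le C(1+\lambda^{\alpha-3/2}).
$$
Let $\chi_m$ be the indicator function of $I_L\times\Delta_m$, and set
$$
S=\sum_{m=1}^N\chi_mD\chi_m,\qquad F=\sum_{m=1}^N\chi_mD(1-\chi_m).
$$
Apply the first inequality of \eqref{HS} on $\Delta_m\times\Delta_m$,
with the first bound of \eqref{d} if $m=1$ and the second if $m\ge2$.
In both cases $\|\chi_mD\chi_m\|_2\le C$. The blocks are orthogonal in
$S_2$, so $\|S\|_2^2\le CN$.

For fixed $y'\notin\Delta_m$, the sign of $y-y'$ is constant on
$\Delta_m$. Thus $y\mapsto d(y-y')$ is there a linear combination of
$e^{\pm i\kappa y}$ and $e^{\pm i\kappa'y}$. The range of
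$\chi_mD(1-\chi_m)$ therefore lies in the span of these four
exponentials multiplied by $\chi_m|V|^{1/2}\psi_q(\cdot;0)$. Hence
$\rank F\le4N$.
\end{proof}

\section{Analysis of the Spectral Shift Function}

{\bf 4.1.} In this subsection we prove a comparison lemma for the
index. For a bounded self-adjoint $M$ put
$\Pi(M)={\mathbb P}_{(-\infty,0)}(M)$. If $P=\Pi(M_1)$ and
$P'=\Pi(M_2)$ have a compact difference, set
$$
\ind(M_1,M_2)=\dim\Ker(P-P'-I)-\dim\Ker(P-P'+I).
$$
For three projections with compact differences, the index obeys the
chain rule \cite{ASS}
\begin{equation}\label{chain}
\ind(M_1,M_3)=\ind(M_1,M_2)+\ind(M_2,M_3).
\end{equation}

We only use operators $M=J+\eta+A$ with $\eta\in(-1,1)$ and
$A=A^*\in S_\infty$. For these, $\Pi(J+\eta)=\Pi(J)$, and
$\Pi(M)-\Pi(J)$ is compact. Indeed, some interval $(-\delta,0)$ misses
the spectra of both $M$ and $J+\eta$. So the difference equals
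$\phi(M)-\phi(J+\eta)$ for a continuous $\phi$, which can be
approximated by polynomials.

Let $M_1,M_2$ be two such operators, and suppose that
$\langle M_1u,u\rangle\ge\langle M_2u,u\rangle$ for all $u$ in a
subspace $Y$ of codimension at most $n$. Then
\begin{equation}\label{mono}
\ind(M_1,J)\le\ind(M_2,J)+n .
\end{equation}
To see this, let $0\ne u\in\Ker(P-P'-I)$. Then $Pu=u$ and $P'u=0$, so
$\langle M_1u,u\rangle<0\le\langle M_2u,u\rangle$ and $u\notin Y$. Thus
$\ind(M_1,M_2)\le n$, and \eqref{chain} gives \eqref{mono}.

For boundedly invertible $M=M^*$ and compact $T$ with $\Im T\ge0$, put
$$
\Xi(M,T)=\frac1\pi\int_\re\ind(M+\Re T+s\Im T,M)\,\frac{ds}{1+s^2}
$$
whenever the integral exists. It does exist if $M=J+\eta$ and $\Im T$
has finite rank, since the index is then monotone and bounded in $s$
by \eqref{mono}.

\begin{lemma}\label{comp}
Let $T,T'$ be compact operators whose imaginary parts are non-negative
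and of finite rank. Suppose that $T-T'=F+S$ with $\rank F<\infty$ and
$S\in S_2$. Then for $\varepsilon\in(0,1)$,
$$
\Xi(J+\varepsilon,T')-n\le\Xi(J,T)\le\Xi(J-\varepsilon,T')+n,
$$
where $n=\rank\Im T+\rank\Im T'+\rank F+\varepsilon^{-2}\|S\|_2^2$.
\end{lemma}

\begin{proof}
At most $\varepsilon^{-2}\|S\|_2^2$ singular values of $S$ exceed
$\varepsilon$. Hence
$$
Y=\Ker\Im T\cap\Ker\Im T'\cap\Ker F\cap
{\rm Ran}\,{\mathbb P}_{[0,\varepsilon]}(|S|)
$$
has codimension at most $n$. Put $A_s=\Re T+s\Im T$ and
$A_s'=\Re T'+s\Im T'$. For $u\in Y$ we have
$|\langle(A_s-A_s')u,u\rangle|=|\Re\langle Su,u\rangle|
\le\varepsilon\|u\|^2$. Therefore
$$
J+\varepsilon+A_s'\ \ge\ J+A_s\ \ge\ J-\varepsilon+A_s'
$$
as quadratic forms on $Y$. Apply \eqref{mono} to both inequalities,
recall that $\Pi(J\pm\varepsilon)=\Pi(J)$, and integrate in $s$.
\end{proof}

\noindent{\bf 4.2.} In this subsection we recall the general
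representation of the SSF.

\begin{theorem}[\cite{P1,GM,P2}]\label{GMP}
Let ${\mathcal H}_0\ge0$ be self-adjoint in $X_1$, let
${\mathcal K}:X_1\to X_2$ be bounded, and let $M=M^*$ be bounded and
boundedly invertible in $X_2$, where $X_1,X_2$ are separable Hilbert
spaces. Put ${\mathcal H}={\mathcal H}_0+{\mathcal K}^*M^{-1}{\mathcal K}$
and assume that ${\mathcal K}({\mathcal H}_0+1)^{-1}\in S_2$. Then for
almost every $E$ the norm limit
${\mathcal T}(E)={\mathcal K}({\mathcal H}_0-E-i0)^{-1}{\mathcal K}^*$
exists, and
$$
\xi(E;{\mathcal H},{\mathcal H}_0)=\Xi(M,{\mathcal T}(E)).
$$
\end{theorem}

In \cite{P2} one also needs ${\mathcal K}({\mathcal H}_0+1)^{-1/2}$ to
be compact, and a trace-class condition. Both follow from our
hypothesis: ${\mathcal K}({\mathcal H}_0+1)^{-1}{\mathcal K}^*$ is
compact, and the iterated resolvent identity shows that the resolvent
difference is of trace class.

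In our case
$$
H=H_0+|V|^{1/2}J^{-1}|V|^{1/2},\qquad
h_q(\varepsilon)=h_{0,q}+\varkappa^*(J-\varepsilon)^{-1}\varkappa .
$$
The operators $|V|^{1/2}(H_0+1)^{-1}$ and $\varkappa(h_{0,q}+1)^{-1}$
are in $S_2$ by Plancherel's theorem, since the functions
$\langle y\rangle^{-\alpha/2}$, $\|R(k,-1)\|_2$ and
$(\mu_qk^2+1)^{-1}$ are square integrable (see \eqref{large}). Thus,
almost everywhere,
\begin{equation}\label{rep}
\xi(E;H,H_0)=\Xi(J,T(E)),\qquad
\xi(\lambda;h_q(\varepsilon),h_{0,q})=\Xi(J-\varepsilon,\tau(\lambda)).
\end{equation}
By Proposition \ref{residue} and \eqref{ranktau}, the right-hand sides
are defined for every $E$ with $0<|E-\cE_q|<\lambda_0$ and every
$\lambda\ne0$. They are the representatives used in \cite{BRS} and in
Section 2. For any other representatives, our results hold for almost
every $\lambda$.

\medskip

\noindent{\bf 4.3.} We now prove Theorem \ref{main}. By Propositions
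\ref{residue} and \ref{shift},
$$
T(\cE_q+\lambda)-\tau(\lambda)=F+S,\qquad
\rank F+\|S\|_2^2\le C\rho(\lambda).
$$
The imaginary parts of $T(\cE_q+\lambda)$ and $\tau(\lambda)$ are
non-negative, being limits of non-negative operators, and their ranks
are at most $2q$ and $2$. So Lemma \ref{comp} applies with
$n\le C\varepsilon^{-2}\rho(\lambda)$, and by \eqref{rep} its
conclusion is \eqref{est}. For the last assertion of the theorem, take
$T'=\tau(\Lambda_q(\lambda))$ and $F=0$, and use Proposition
\ref{residue} alone. \qed

\medskip

\noindent{\bf 4.4.} Finally, we prove Corollary \ref{bounded}. For
$\Im\kappa\ge0$, $\kappa\ne0$, we have
$$
\Big|g_\kappa(y-y')-\frac{ie^{i\kappa|y|}e^{i\kappa|y'|}}{2\mu_q\kappa}\Big|
\le\frac{|y|+|y'|-|y-y'|}{2\mu_q}\le\frac{|yy'|^{1/2}}{\mu_q}.
$$
If $\alpha>2$, then $|y|\langle y\rangle^{-\alpha}$ is integrable. By
the first inequality of \eqref{HS} and Proposition \ref{residue},
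$T(\cE_q+\lambda)=F+S$ with $\rank F\le1$ and $\|S\|_2\le C$. Since
$\Xi(J\pm\varepsilon,0)=0$, Lemma \ref{comp} with $T'=0$ and
$\varepsilon=1/2$ gives $|\xi(\cE_q+\lambda;H,H_0)|\le C$. \qed

\end{document}
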